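\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=6em]{geometry}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\genus}{g}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Sharp bounds for contracting low degree points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

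\begin{abstract}
Derickx showed that for a sufficiently ramified cover of curves $f\colon X\to Y$, almost every point of degree $d$ on $X$ is a pullback from an intermediate curve. We prove this under the optimal hypothesis. We then describe the points that fail to be such pullbacks in a range of degrees that is larger by a factor of order $\sqrt{\deg f}$, again with sharp bounds. Consequences include a Castelnuovo--Severi inequality for closed points and an optimal single source theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field and $f\colon X\to Y$ is a morphism of degree $n\geq 1$ between nice (smooth, projective and geometrically integral) curves over $K$. We write
$$r(f):=\genus(X)-1-n(\genus(Y)-1)$$
for half the degree of its ramification divisor. A closed point $x\in X$ is \emph{$f$-contractible} if $f$ has a decomposition $X\stackrel{f_1}{\to}Z\stackrel{f_2}{\to}Y$ with $\deg f_1>1$ such that $x=f_1^*(z)$ for a closed point $z\in Z$.

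The main theorem of \cite{Der} states that if $r(f)>2(n-1)d$, then all but finitely many closed points of degree $d$ are $f$-contractible. Our first result is the optimal form of this statement. It concerns parameterised points, which are recalled in Section~\ref{sec:background}; all but finitely many closed points of degree $d$ are parameterised.

\begin{theorem}\label{thm:main}
Suppose that $r(f)>nd$, that is,
$$\genus(X)>n\genus(Y)+n(d-1)+1.$$
Then every parameterised point of degree $d$ on $X$ is $f$-contractible, and the point $z$ can be taken to be parameterised. In particular, only finitely many closed points of degree $d$ are not $f$-contractible.
\end{theorem}

The conclusion can fail when $r(f)=nd$. In a range about twice as large, it can fail in only a few ways.

\begin{theorem}\label{thm:lines}
Suppose that $r(f)>(\lfloor n/2\rfloor+1)d$, or that $n\geq 288$ and $r(f)>(n+1)d/2$. Then every parameterised point $x\in X$ of degree $d$ satisfies one of the following.
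\begin{enumerate}[label=(\alph*)]
\item It is $f$-contractible.
\item It is a fibre of a degree $d$ morphism from $X$ to $\PP^1$ or to an elliptic curve of positive rank.
\item There are a $\PP^1$-bundle $S\to Y$, a section $\Sigma\subset S$ with $\Sigma^2\geq0$, and a $Y$-morphism $\iota\colon X\to S$, birational onto its image, such that $x=\iota^*\Sigma$.
\end{enumerate}
Case (c) can be omitted if the Jacobian of $Y$ has rank $0$ over $K$, or if $r(f)>(n-1)d$.
\end{theorem}

The bounds $nd$ and $(n+1)d/2$ are the first two terms of a sequence. To continue it, one has to allow multisections of more general surfaces.

\begin{definition}
A \emph{surface family of degree $t\geq1$} for $f$ consists of a nice surface $S$ with a morphism $S\to Y$, a $Y$-morphism $\iota\colon X\to S$ that is birational onto its image, an abelian subvariety $A\subseteq\Pic^0X$, and an effective divisor $\Sigma\subset S\times A$, all defined over $K$. We require that for general $a\in A$ the divisor $\Sigma_a$ has degree $t$ on the fibres of $S\to Y$, and that the class $[\iota^*\Sigma_a]-a$ is independent of $a$. A closed point is \emph{cut out} by the family if it equals $\iota^*\Sigma_a$ for some $a\in A(K)$.
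\end{definition}

\begin{theorem}\label{thm:surfaces}
Let $s\geq1$ be an integer with $n\geq72s^2$, and suppose that
\begin{equation}\label{eq:general}
r(f)>\Big(\frac ns+\frac{s-1}2\Big)d.
\end{equation}
Then there are finitely many surface families of degree less than $s$ such that, with finitely many exceptions, every closed point of degree $d$ on $X$ is $f$-contractible, is $\PP^1$-parameterised, or is cut out by one of these families.
\end{theorem}

Theorem~\ref{thm:main} has the following consequences, in which no morphism is given in advance. The first is a Castelnuovo--Severi inequality for closed points.

\begin{corollary}\label{cor:cs}
Let $x_1,x_2\in X$ be parameterised points of degrees $d_1,d_2$. If $\genus(X)>d_1d_2+1$, then $x_1$ and $x_2$ are pullbacks of closed points along one and the same morphism of degree greater than $1$.
\end{corollary}

\begin{corollary}\label{cor:single}
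For every $d$ there is a morphism of nice curves $\pi\colon X\to Z$ with $\genus(Z)\leq(d/\deg\pi)^2+1$ such that every parameterised point of degree at most $d$ on $X$ is the pullback of a parameterised point on $Z$. In particular $\deg\pi>1$ if $\genus(X)>d^2+1$.
\end{corollary}

\begin{corollary}\label{cor:primitive}
Suppose that $X$ has infinitely many primitive points of degree $c$ and that $\genus(X)>c^2+1$. Then there is an indecomposable morphism $\pi\colon X\to Z$ of degree $c$, with $Z(K)$ infinite, such that whenever $\genus(X)>cd+1$, all but finitely many closed points of degree $d$ are pullbacks along $\pi$.
\end{corollary}

Section~\ref{sec:sharp} gives examples on the boundary of these inequalities. They show that Theorem~\ref{thm:main} is optimal for all $n,d\geq2$ and every value of $\genus(Y)$, that \eqref{eq:general} is optimal for every $s$, and that the bounds in Corollaries~\ref{cor:cs} and~\ref{cor:single} are optimal. Theorem~\ref{thm:lines} is optimal for odd $n\geq 3$ and for $n\geq288$. For the remaining even $n\geq4$ we only show that the best coefficient of $d$ lies between $(n+1)/2$ and $(n+2)/2$. The constant $72$ has not been optimised.

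\section{Comparison with existing results}

\subsection{Comparing Theorem~\ref{thm:main}}
The hypothesis of \cite[Thm.~1.1]{Der} is
$$\genus(X)>n\genus(Y)+(2d-1)(n-1).$$
Theorem~\ref{thm:main} lowers the right hand side by $(n-2)d$. The new hypothesis is exactly the one in the following theorem, due to Vojta \cite[Cor.~0.3]{Voj} for $Y=\PP^1$ and to Song and Tucker in general.

\begin{theorem}[{\cite[Prop.~2.3]{ST}}]\label{thm:st}
If $r(f)>nd$, then only finitely many closed points $x\in X$ of degree at most $d$ satisfy $K(f(x))=K(x)$.
\end{theorem}

See \cite{KN} for recent applications. A drop in the residue field is a weaker conclusion than contractibility, so for $n\geq3$ neither of Theorem~\ref{thm:st} and \cite[Thm.~1.1]{Der} contains the other. Theorem~\ref{thm:main} contains both.

For $\PP^1$-parameterised points we follow Derickx's proof. For a point $x$ moving in an abelian family, he applies the Castelnuovo--Severi inequality to a pencil in $|2x|$, which costs a factor $2$. We instead use sums of $n$ members of the family to separate the points of a fibre of $f$. The idea of forming linear systems from such sums is due to Abramovich and Harris \cite{AH} and Frey \cite{Fre}, and was developed by Kadets and Vogt \cite{KV}.

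\subsection{Comparing Theorems~\ref{thm:lines} and~\ref{thm:surfaces}}
The results above say nothing once $d\geq r(f)/n$, and the Castelnuovo--Severi inequality stops at $d=r(f)/(n-1)$. Theorem~\ref{thm:lines} reaches degrees close to $2r(f)/n$, which for large $n$ is four times the range of \cite{Der}. Taking $s$ as large as allowed in Theorem~\ref{thm:surfaces} reaches degrees of order $r(f)/\sqrt n$.

Low degree points on a curve lying on a given surface were studied by Levin \cite{Lev} and by Smith and Vogt \cite{SV}. Here the surface is part of the conclusion. Its construction is modelled on Halphen's theory of space curves, and uses an argument of Bigatti, Geramita and Migliore \cite{BGM}. Our examples combine the curves of Debarre and Fahlaoui \cite{DF} with the known example showing that Vojta's bound is sharp (see \cite[\S1.1]{KV}).

\subsection{Comparing the corollaries}
Under the hypothesis $\genus(X)>(2d-1)^2$, \cite[Cor.~1.3]{Der} gives finitely many morphisms that account for almost all points of degree $d$. Viray and Vogt \cite{VV} showed that parameterised points of very small degree come from a single morphism. Corollary~\ref{cor:single} is a statement of this kind with the best possible bound. Corollary~\ref{cor:primitive} improves Derickx's generalisation \cite[Cor.~1.4]{Der} of the Single Source Theorem of Khawaja and Siksek \cite{KS}; his hypotheses are $\genus(X)>(2c-1)^2$ and $\genus(X)>2d(c-1)+1$.

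\section{Background}\label{sec:background}

We regard a closed point $x\in X$ of degree $d$ as an effective divisor, with class $[x]$ in the image $W_d(X)$ of $\Sym^dX\to\Pic^dX$. It is \emph{primitive} if $K(x)/K$ has no proper intermediate field.

The point $x$ is \emph{$\PP^1$-parameterised} if it is a fibre of a degree $d$ morphism $X\to\PP^1$, or equivalently if $h^0(x)\geq2$. It is \emph{AV-parameterised} if $[x]+A\subseteq W_d(X)$ for an abelian subvariety $A\subseteq\Pic^0X$ of positive rank. After shrinking $A$ we may, and always will, assume that $A(K)$ is dense in $A$. A point of either kind is called \emph{parameterised}.

\begin{theorem}[Faltings \cite{Fal}; see also {\cite[Thm.~4.2]{BELOV}}]\label{thm:faltings}
The set $W_d(X)(K)$ is a finite union of cosets $z_i+A_i(K)$, where $A_i\subseteq\Pic^0X$ is an abelian subvariety with dense rational points and $z_i+A_i\subseteq W_d(X)$. Hence all but finitely many closed points of degree $d$ are parameterised.
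\end{theorem}

In our notation, the case of the Castelnuovo--Severi inequality that we need reads as follows.

\begin{proposition}[{\cite[Thm.~3.11.3]{Sti}}]\label{prop:cs}
If $\varphi\colon X\to\PP^1$ has degree $d$ and $r(f)>(n-1)d$, then $f$ and $\varphi$ factor through a common morphism of degree greater than $1$.
\end{proposition}

The next two theorems are used only in Section~\ref{sec:surfaces}.

\begin{theorem}[Macaulay, Gotzmann; {\cite[\S\S4.2--4.3]{BH}}]\label{thm:gotzmann}
Let $J$ be a homogeneous ideal in a polynomial ring $R$ over a field, and suppose that $\dim(R/J)_j=e\leq j$ with $j\geq1$. Then $\dim(R/J)_{j+1}\leq e$. If equality holds and $J$ is generated in degrees at most $j$, then $\dim(R/J)_i=e$ for all $i\geq j$. Moreover, the Hilbert polynomial of a one-dimensional projective scheme of degree $e$ has the form $\sum_{u=0}^{e-1}(i+1-u)+c$ with $c\geq0$.
\end{theorem}

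\begin{theorem}[Arakelov; see \cite{Bea}]\label{thm:arakelov}
In characteristic $0$, the relative canonical divisor of a relatively minimal fibration of a smooth projective surface in curves of genus at least $2$ is nef.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A family of divisors on $X$ indexed by an abelian variety $A$ can also be read as a family of divisors on $A$ indexed by $X$. All our proofs take the second point of view, so we begin with divisors on $A$.

\subsection{Divisors on an abelian variety}\label{sec:P}
Let $A$ be an abelian variety in characteristic $0$, and let $P$ be the variety of effective divisors algebraically equivalent to a given nonzero effective divisor. An effective line bundle on $A$ is the pullback of an ample line bundle on a quotient, so the effective line bundles in this class are translates of each other. Thus $P$ is a projective bundle over an abelian translate in $\Pic A$. In particular it is projective and geometrically irreducible.

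Let $\cH\subset P\times A$ be the universal divisor. Restricting $\O(\cH)$ to $P\times\{a\}$ gives a line bundle $\cL_a$ on $P$, with a section $\sigma_a$ that vanishes at $H\in P$ exactly when $a\in H$. For $k\geq1$ and $\alpha\in A$ put
$$A_{k,\alpha}:=\{(a_1,\dots,a_k)\in A^k\mid a_1+\dots+a_k=\alpha\}.$$
By the theorem of the cube, $\cL_{k,\alpha}:=\cL_{a_1}\otimes\dots\otimes\cL_{a_k}$ does not depend on the point $(a_i)\in A_{k,\alpha}$. Let
$$V_{k,\alpha}\subseteq H^0(P,\cL_{k,\alpha})$$
be the span of the products $\sigma_{a_1}\cdots\sigma_{a_k}$ with $(a_i)\in A_{k,\alpha}$. Any dense subset of $A_{k,\alpha}$ gives the same span. For $k\geq2$ this linear system has no base points. By the seesaw principle, the morphism it defines is
$$\nu_{k,\alpha}\colon P\to|\cM_{k,\alpha}|,\qquad H\mapsto\pr_1^*H+\dots+\pr_k^*H,$$
for a line bundle $\cM_{k,\alpha}$ on $A_{k,\alpha}$.

\begin{lemma}\label{lem:nu}
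Let $k\geq3$. Then $\nu_{k,\alpha}$ is injective. Every divisor $\Phi$ in the linear span of $\nu_{k,\alpha}(P)$ is invariant under permutations of the coordinates. If each component of $\Phi$ is a pullback along some $\pr_i$, then $\Phi\in\nu_{k,\alpha}(P)$.
\end{lemma}

\begin{proof}
A prime divisor on $A_{k,\alpha}$ is a pullback along at most one $\pr_i$, which gives injectivity. The fixed locus of a permutation acting on $|\cM_{k,\alpha}|$ is a disjoint union of linear spaces. It contains the connected set $\nu_{k,\alpha}(P)$, and hence its span. In the last assertion, symmetry gives $\Phi=\sum\pr_i^*H$ for an effective divisor $H$. Pulling back along $c\mapsto(c,-c,0,\dots,0,\alpha)$ determines the class of $2H$ in the N\'eron--Severi group of $A$. That group is torsion free, so $H\in P$.
\end{proof}

It follows that $\cL_0$ is ample. The \emph{degree} of a curve in $P$ will mean the degree of $\cL_0$ on it. For $k\geq3$, the map $\nu_{k,\alpha}$ sends a reduced curve of degree $t$ birationally onto a curve of degree $kt$.

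For a nonempty reduced closed subscheme $T\subseteq P$, let $h_T(k)$ be the dimension of the restriction $V_{k,\alpha}|_T$ for general $\alpha$. By semicontinuity this is the maximum over all $\alpha$. We have $h_T(1)=1$, and we put $h_T(0):=0$. Since $V_{km,0}$ contains all $m$-fold products of elements of $V_{k,0}$, for $k\geq2$ we have
\begin{equation}\label{eq:veronese}
h_T(km)\geq\text{the value at $m$ of the Hilbert function of }\nu_{k,0}(T).
\end{equation}

\subsection{The map attached to a point}\label{sec:setup}
Let $x\in X$ be a point of degree $d$ that is AV-parameterised by $A$ and is not $\PP^1$-parameterised. On the open set $U\ni0$ of $A$ where $h^0([x]+a)=1$, the unique effective divisors $D_a$ in the classes $[x]+a$ form a flat family. Let $\cD\subset X\times A$ be its closure.

Every component of $\cD$ over $K$ contributes a nonzero effective divisor to $D_0=x$. Hence $\cD$ is integral over $K$. It dominates $X$ because $D_a$ is not constant, so it is flat over $X$. Its fibres are divisors on $A$, and define a $K$-morphism
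$$\psi\colon X\to P$$
for a suitable class $P$. The line bundle $\psi^*\cL_a$ has class $[x]+a$, and the divisor of $\psi^*\sigma_0$ is $x$.

Let $\Omega$ be an algebraic closure of $K(Y)$. Let $\Gamma\subset P(\Omega)$ be the image under $\psi$ of the geometric generic fibre of $f$. The group $G:=\Gal(\Omega/K(Y))$ acts transitively on $\Gamma$.

\begin{lemma}\label{lem:dichotomy}
If $\#\Gamma<n$, then $x$ is $f$-contractible, with $z$ parameterised. Otherwise $\Gamma$ consists of $n$ distinct reduced divisors $H_1,\dots,H_n$, and for $n\geq2$ no component is common to all of them.
\end{lemma}

\begin{proof}
Let $Z$ be the normalisation of the image of $(\psi,f)$, and write $\psi=\psi'\circ f_1$ with $f_1\colon X\to Z$. Then $\deg f_1=n/\#\Gamma$. The divisor $z$ of $\psi'^*\sigma_0$ satisfies $f_1^*(z)=x$, so it is a closed point. The morphism $a\mapsto\psi'^*\cL_a$ is injective and lands in $W_{\deg z}(Z)$, so $z$ is AV-parameterised. This proves the first claim.

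Each $H_i$ is a base change of the generic fibre of $\cD\to X$, which is integral over $K(X)$. So $H_i$ is reduced. The greatest common divisor of the $H_i$ is defined over $K(Y)$ and is a proper subdivisor of that generic fibre. It is therefore zero.
\end{proof}

\begin{lemma}\label{lem:ramification}
If $h_\Gamma(k)=n$, then $r(f)\leq kd$.
\end{lemma}

\begin{proof}
Work over $\overline K$. Take a general $\alpha\in A(\overline K)$ and put $L:=\psi^*\cL_{k,\alpha}$, a line bundle of degree $kd$. The hypothesis says that the global sections $\psi^*V_{k,\alpha}$ generate the rank $n$ vector bundle $f_*L$ at the generic point of $Y$. Hence $\deg f_*L\geq0$. By Riemann--Roch on $X$ and on $Y$ we have $\deg f_*L=kd-r(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x=\varphi^*(\infty)$ for a function $\varphi$ of degree $d$, then Proposition~\ref{prop:cs} gives $f=f_2\circ f_1$ and $\varphi=\varphi'\circ f_1$ with $\deg f_1>1$. We take $z=\varphi'^*(\infty)$.

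Otherwise we are in the setting above, and by Lemma~\ref{lem:dichotomy} it suffices to rule out $\#\Gamma=n$. Suppose that $\#\Gamma=n$. The $H_i$ are distinct, reduced and algebraically equivalent, so none contains another. For $j\neq i$ choose $a_{ij}\in H_j\setminus H_i$. For general $\alpha$, the point $a_{ii}:=\alpha-\sum_{j\neq i}a_{ij}$ does not lie on $H_i$. Then $\prod_j\sigma_{a_{ij}}\in V_{n,\alpha}$ vanishes at every point of $\Gamma$ except $H_i$. Hence $h_\Gamma(n)=n$, and Lemma~\ref{lem:ramification} gives $r(f)\leq nd$, a contradiction. The last sentence of the theorem follows from Theorem~\ref{thm:faltings}.
\end{proof}

\section{Proof of the corollaries}

We need an analogue for $h_T$ of Macaulay's growth theorem. It is also used in the next two sections. Write $\Delta h_T(k):=h_T(k)-h_T(k-1)$.

\begin{lemma}\label{lem:growth}
We have $\Delta h_T\geq0$. If $\Delta h_T(k)<k$, then $\Delta h_T$ is non-increasing from $k$ onwards.
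\end{lemma}

\begin{proof}
All sections are restricted to $T$. We omit the second index of $V$, which is determined by the context. For general $a$ the section $\sigma_a$ vanishes on no component of $T$, so $\Delta h_T(k)=\dim V_k/\sigma_aV_{k-1}$, where $V_0:=0$.

For general $\alpha,a,b_1,\dots,b_k$ consider the subspaces
$$U_j:=\sigma_aV_{k-1}+\sigma_{b_1}\cdots\sigma_{b_j}V_{k-j}\subseteq V_{k,\alpha}\qquad(0\leq j\leq k).$$
They decrease from $U_0=V_k$ to $U_k=\sigma_aV_{k-1}$. If $\Delta h_T(k)<k$, then there is a $j<k$ such that for general parameters
$$U_j=U_{j+1}\subseteq\sigma_aV_{k-1}+\sigma_{b_{j+1}}V_{k-1}.$$
Fix $b=b_{j+1}$ and vary $b_1,\dots,b_j$. The spaces $U_j$ then span $V_k$, so $V_k=\sigma_aV_{k-1}+\sigma_bV_{k-1}$ for general $\alpha,a,b$. Multiplying by $\sigma_c$ and summing over general $c$ gives $V_{k+1}=\sigma_aV_k+\sigma_bV_k$. So multiplication by $\sigma_b$ maps $V_k/\sigma_aV_{k-1}$ onto $V_{k+1}/\sigma_aV_k$. Thus $\Delta h_T(k+1)\leq\Delta h_T(k)$, and we conclude by induction.
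\end{proof}

\begin{lemma}\label{lem:bounds}
\leavevmode
\begin{enumerate}
\item If $T$ is finite, then $h_T(k)\geq\min(k,\#T)$.
\item If $T$ is a reduced curve of degree $t$, possibly reducible, with normalisation $\widetilde T$, then $-\chi(\O_{\widetilde T})\leq\binom t2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:veronese} and the injectivity of $\nu_{3,0}$, the function $h_T$ eventually equals $\#T$. By Lemma~\ref{lem:growth} it increases strictly until it becomes constant.

(2) By \eqref{eq:veronese} we have $h_T(3m)\geq3tm-O(1)$. Lemma~\ref{lem:growth} then forces $\Delta h_T(k)\geq\min(k,t)$ for all $k$. So for large $k$,
\[tk-\tbinom t2\leq h_T(k)\leq h^0(\widetilde T,\cL_{k,\alpha})=tk+\chi(\O_{\widetilde T}).\qedhere\]
\end{proof}

It follows that for every parameterised point $x\in X$ there is a morphism of nice curves $\pi\colon X\to W$ and a closed point $w\in W$ with
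\begin{equation}\label{eq:source}
x=\pi^*(w),\qquad\genus(W)-1\leq\binom{\deg w}2.
\end{equation}
Indeed, take $W=\PP^1$ if $x$ is $\PP^1$-parameterised, and take the normalisation of $\psi(X)$ otherwise.

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
Say $d_2\leq d_1$. Apply \eqref{eq:source} to $x_2$, and put $m=\deg\pi$ and $e=\deg w$. Then $d_2=me$ and $e\leq d_1$, so
$$r(\pi)>med_1-m\tbinom e2\geq md_1.$$
By Theorem~\ref{thm:main}, $x_1$ is a pullback along a morphism $f_1$ of degree greater than $1$ through which $\pi$ factors. The point $x_2=\pi^*(w)$ is then also a pullback along $f_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
If there are no parameterised points of degree at most $d$, any non-constant map to $\PP^1$ will do. So assume there is one. For $\pi\colon X\to Z$ put $e:=d/\deg\pi$. Call $\pi$ \emph{good} if either $e\geq1$ and $\genus(Z)\leq1$, or $e\geq2$ and $\genus(Z)\leq e^2+1$. Good morphisms exist by \eqref{eq:source}. Let $\pi$ be one of minimal degree.

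Let $x$ be a parameterised point of degree at most $d$. Among the decompositions $X\to Z'\to Z$ of $\pi$ for which $x$ is the pullback of a parameterised point $z'\in Z'$, choose one where the degree $m$ of $Z'\to Z$ is minimal. Suppose that $m\geq2$. We have $\deg z'\leq me$, so minimality and Theorem~\ref{thm:main} give
$$\genus(Z')-1\leq m(\genus(Z)-1)+m^2e\leq m^2e^2.$$
The last inequality is clear if $\genus(Z)\leq1$, and otherwise follows from $e+m\leq me$. So $X\to Z'$ is good, contrary to the choice of $\pi$. Hence $m=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primitive}]
Take $\pi$ from Corollary~\ref{cor:single} for the degree $c$. Then $\deg\pi>1$, and infinitely many primitive points of degree $c$ have the form $\pi^*(z)$. Primitivity forces $z$ to be rational and $\pi$ to be indecomposable. So $\deg\pi=c$ and $Z(K)$ is infinite, whence $\genus(Z)\leq1$. Now $r(\pi)\geq\genus(X)-1>cd$, and Theorem~\ref{thm:main} applies.
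\end{proof}

\section{Proof of Theorem~\ref{thm:lines}}

In this section and the next we keep the notation of \S\ref{sec:setup}, assume that $\#\Gamma=n\geq2$, and work over $\Omega$ unless stated otherwise.

\begin{proposition}\label{prop:line}
If $h_\Gamma(\lfloor n/2\rfloor+1)<n$, then $\Gamma$ lies on a $G$-stable curve $C\subseteq P$ of degree $1$.
\end{proposition}

\begin{proof}
Write $h=h_\Gamma$, and let $k$ be the largest integer with $h(k)<n$. Then $k\geq2$ and $n\leq2k-1$. Since $h(k)<2k-1$, we have $\Delta h(j)\leq1$ for some $2\leq j\leq k$. As $\Delta h(k+1)>0$, Lemma~\ref{lem:growth} gives
$$h(k-1)=n-2,\qquad h(k)=n-1,\qquad h(k+1)=n.$$

\emph{Step 1: construction of $C$.}
For $j\in\{k,k+1\}$ let $\Lambda_{j,\alpha}$ be the linear system on $A_{j,\alpha}$ spanned by $\nu_{j,\alpha}(\Gamma)$. Its members correspond to nonzero linear forms on $V_{j,\alpha}|_\Gamma$, up to scaling. A member contains the subvariety $\{a_1=a\}$ if and only if its linear form kills $\sigma_aV_{j-1,\alpha-a}$. Since $\Delta h(j)=1$, for general $(a,\alpha)$ there is exactly one such member $\Phi_{j,\alpha}(a)$.

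Fix a general $a$, and let $\Phi_j\subset A^j$ be the closure of $\Phi_{j,\alpha}(a)$ for the generic point $\alpha$. Every component of $\Phi_j$ dominates $A$ under the sum map. For general $\alpha$ and $c$, the restriction of $\Phi_{k+1,\alpha}(a)$ to $\{a_{k+1}=c\}$ is a member of $\Lambda_{k,\alpha-c}$ containing $\{a_1=a\}$, so it equals $\Phi_{k,\alpha-c}(a)$. In other words, if we put
$$\tau_i\colon A^{k+1}\to A^2,\qquad(a_1,\dots,a_{k+1})\mapsto(a_1+\dots+a_{k+1},\,a_i),$$
then $\Phi_{k+1}$ and $\Phi_k\times A$ agree on the general fibre of $\tau_{k+1}$. Hence, for $i=k+1$, each component of $\Phi_{k+1}$ either is independent of the coordinate $a_i$ or is invariant under $\ker\tau_i$. By the symmetry in Lemma~\ref{lem:nu}, this holds for every $i$.

Since $k+1\geq3$, any two of the groups $\ker\tau_i$ generate the kernel of the sum map. So for a given component the second alternative occurs for at most one $i$, and the component is a pullback along $\pr_i$. By Lemma~\ref{lem:nu} there is a $q(a)\in P$, independent of $\alpha$, with
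$$\Phi_{k+1,\alpha}(a)=\nu_{k+1,\alpha}(q(a)).$$
As this divisor contains $\{a_1=a\}$, we have $a\in q(a)$. Taking for $a$ the generic point, we obtain a non-constant rational map $q\colon A\dashrightarrow P$. Let $C$ be the closure of its image. It is irreducible, and it is $G$-stable because it is determined by $\Gamma$.

For general $\alpha$ we have $\nu_{k+1,\alpha}(C)\subseteq\Lambda_{k+1,\alpha}$. The uniqueness of $\Phi_{k+1,\alpha}(a)$ therefore shows that $q(a)$ is the only member of $C$ passing through a general point $a$. In particular $C$ is a curve.

\emph{Step 2: $C$ contains $\Gamma$.}
Trivialise all line bundles locally. For general $\beta$, the space $V_{k,\beta}|_\Gamma$ is a hyperplane
\begin{equation}\label{eq:relation}
\textstyle\sum_{i=1}^n\lambda_i(\beta)v_i=0
\end{equation}
in $\Omega^n$. Since $G$ is transitive on $\Gamma$, all $\lambda_i(\beta)$ are nonzero. The points $\nu_{k+1,\alpha}(H_i)$ are linearly independent, and in the basis they provide, $\nu_{k+1,\alpha}(q(a))$ has homogeneous coordinates
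$$\lambda_i(\alpha-a)/\sigma_a(H_i)\qquad(1\leq i\leq n).$$

Let $a_0$ be a general point of a component of $H_1$, so that $q$ is defined at $a_0$. Put $I:=\{i\mid a_0\in H_i\}$. This is a proper subset of $\{1,\dots,n\}$ by Lemma~\ref{lem:dichotomy}. For general $\alpha$, the coordinates above have a pole at $a=a_0$ exactly when $i\in I$. So $\nu_{k+1,\alpha}(q(a_0))$ lies in the span of the $\nu_{k+1,\alpha}(H_i)$ with $i\in I$.

Suppose that $q(a_0)\notin\Gamma$. Then Lemma~\ref{lem:bounds}(1), applied to $q(a_0)$ together with the $H_i$ for $i\in I$, gives $\#I\geq k+1$. On the other hand, applying \eqref{eq:relation} to $\sigma_{a_0}V_{k-1,\beta-a_0}$ gives a nontrivial relation between the values of $V_{k-1,\beta-a_0}$ at the $H_i$ with $i\notin I$. The same lemma gives $n-\#I\geq k$. This contradicts $n\leq2k-1$.

So $C$ meets $\Gamma$, and by transitivity it contains $\Gamma$. Since $H_1$ is reduced, so is the general member of $C$. Exactly one member passes through a general point of $A$, so $C$ has degree $1$.
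\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The hypothesis forces $n\geq2$. We may assume that $x$ is neither $\PP^1$-parameterised nor $f$-contractible, so that $\#\Gamma=n$. Then $\Gamma$ lies on a $G$-stable curve $C$ of degree $1$. Under the first hypothesis this follows from Lemma~\ref{lem:ramification} and Proposition~\ref{prop:line}. Under the second it is the case $s=2$ of Proposition~\ref{prop:curve} below, whose proof does not use this section.

Let $\widetilde C$ be the normalisation of $C$. The pullback of $\cH$ to $\widetilde C\times A$ has degree $1$ over $A$. So it is the graph of a dominant rational map $q\colon A\dashrightarrow\widetilde C$, plus a divisor $\widetilde C\times B$. By Lemma~\ref{lem:dichotomy} we have $B=0$. Being dominated by $A$, the curve $\widetilde C$ has genus at most $1$.

Suppose it has genus $1$. Then $q$ is a homomorphism up to translation, so $H_1$ is a coset of a closed subgroup $N\subset A_\Omega$. Torsion points are dense in $N$, so $N$ is defined over $\overline K$. The cosets of $N$ form a curve of degree $1$ in $P_{\overline K}$, with normalisation $A/N$. This curve contains the generic point of $\psi(X)$, so it equals $\psi(X)$. Hence the normalisation $W$ of $\psi(X)$ has genus $1$, the map $X\to W$ has degree $d$, and for $a\in U(K)$ the divisor $D_a$ is the fibre over a rational point. So $W(K)$ is infinite and (b) holds.

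Suppose it has genus $0$. Then $C$ is a line in a complete linear system on $A$. So $X\to P\to\Pic A$ is constant on the general fibre of $f$, and factors through $Y$. Pull the projective bundle $P$ back to $Y$. The line $C$ in its generic fibre extends to a $\PP^1$-subbundle $S$ defined over $K$, and $\iota=(\psi,f)$ maps $X$ birationally onto a curve $\overline X\subset S$. The divisor $\Sigma$ of $\sigma_0$ on $S$ is nef, has degree $1$ on the fibres, and satisfies $\iota^*\Sigma=x$. It contains no fibre, since otherwise $x$ would be a fibre of $f$. So (c) holds.

In this last case, the seesaw principle shows that the inclusion $A\subseteq\Pic^0X$ factors through $f^*\colon\Pic^0Y\to\Pic^0X$. So $\Pic^0Y$ has positive rank. Moreover, if $F$ is a geometric fibre and $\omega$ the relative canonical divisor of $S\to Y$, then numerically $\overline X\equiv n\Sigma+(d-n\Sigma^2)F$ and $\omega\equiv-2\Sigma+\Sigma^2F$. Adjunction gives
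$$2r(f)\leq\overline X\cdot(\overline X+\omega)=2(n-1)d-n(n-1)\Sigma^2\leq2(n-1)d.$$
This proves the last sentence of the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:surfaces}}\label{sec:surfaces}

We first find a curve of degree less than $2s$ through $\Gamma$. We then spread it out to a surface over $Y$, and use the Hodge index theorem to show that its degree is less than $s$. Write $\nu:=\nu_{4,0}$.

\begin{lemma}\label{lem:quadrics}
The set $\nu(P)$ is an intersection of quadrics in $|\cM_{4,0}|$.
\end{lemma}

\begin{proof}
Let $\Phi$ lie on every quadric containing $\nu(P)$. In particular it lies in the span of $\nu(P)$. For $b\in A$, the subvariety $\{a_1+a_2=b\}$ of $A_{4,0}$ is $A_{2,b}\times A_{2,-b}$. On it, $\cM_{4,0}$ is an exterior tensor product, and the equation of any member of $\nu(P)$ restricts to a tensor of rank at most $1$. This condition is given by quadrics, so it also holds for the equation of $\Phi$.

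Let $B_{ij}\subset A_{4,0}$ be the subgroup on which the coordinates other than $a_i,a_j$ vanish. We have shown that for every $p\in\Phi$, one of $p+B_{12}$ and $p+B_{34}$ lies in $\Phi$. Taking $p$ general on a component, we see that each component is invariant under $B_{12}$ or $B_{34}$. In the same way it is invariant under $B_{13}$ or $B_{24}$. In all four cases the two groups generate the kernel of some $\pr_i$. Now apply Lemma~\ref{lem:nu}.
\end{proof}

\begin{lemma}\label{lem:halphen}
If $n\geq64s^2$, then either $h_\Gamma(k)=n$ for some $k\leq n/s$, or $\Gamma$ lies on a $G$-stable reduced curve in $P$ of degree less than $2s$.
\end{lemma}

\begin{proof}
Let $I\subset R$ be the homogeneous ideal of $\nu(\Gamma)$, let $\ell$ be a general linear form, and put $\delta(j):=\dim(R/(I,\ell))_j$. This is the first difference of the Hilbert function of $\nu(\Gamma)$, so $\sum_j\delta(j)=n$. Let $m$ be the largest integer with $\delta(m)>0$. By \eqref{eq:veronese} we have $h_\Gamma(4m)=n$. Put $b:=8s$.

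Suppose first that $0<\delta(j)=\delta(j+1)=e<b$ for some $j\geq b$. We argue as in \cite{BGM}. Let $J$ be the ideal generated by the elements of $I$ of degree at most $j$, and let $B$ be the scheme it defines. By Theorem~\ref{thm:gotzmann}, $R/(J,\ell)$ has dimension $e$ in every degree $i\geq j$. So $B$ has dimension $1$ and degree $e$, and
$$\dim(R/J)_i\leq\dim(R/I)_j+(i-j)e\leq n+(i-j)e.$$
The Hilbert polynomial of $B$ therefore takes a value at most $n$ at $j$. If all points of $\nu(\Gamma)$ were isolated in $B$, removing them would leave a one-dimensional scheme of degree $e\leq j$ whose Hilbert polynomial is not positive at $j$. This contradicts the last part of Theorem~\ref{thm:gotzmann}. So the one-dimensional part of $B_{\mathrm{red}}$ meets $\nu(\Gamma)$. It is $G$-stable, so it contains $\nu(\Gamma)$. By Lemma~\ref{lem:quadrics} it lies in $\nu(P)$. Its preimage in $P$ is a curve of degree at most $e/4<2s$.

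Now suppose that there is no such $j$. By Theorem~\ref{thm:gotzmann}, whenever $j\geq b$ and $0<\delta(j)<b$ we then have $\delta(j+1)<\delta(j)$. We claim that $m\leq n/b+b-2$. Since $n\geq b^2$, we may assume that $m\geq2b-1$. Downward induction gives $\delta(j)\geq\min(b,m+1-j)$ for $b\leq j\leq m$. In particular $\delta(b)\geq b$, so Theorem~\ref{thm:gotzmann} gives $\delta(j)\geq j+1$ for $j<b$. Summing these bounds yields $n\geq b(m-b+2)$, which is the claim. Hence $4m\leq n/(2s)+32s\leq n/s$.
\end{proof}

\begin{lemma}\label{lem:hodge}
Suppose that $\Gamma$ lies on a curve $C\subseteq P$ of degree $t$ that is defined and integral over $K(Y)$, and that $n\geq18t^2$. Then there is a surface family of degree $t$ with $\iota^*\Sigma_a=D_a$ for all $a\in U$, and
$$r(f)\leq\Big(\frac nt+\frac{t-1}2\Big)d.$$
\end{lemma}

\begin{proof}
The curve $\nu_{3,0}(C)$ has degree $3t$, so it has at most $\binom{3t}2<n$ singular points. The same is then true of $C$. By transitivity, $\Gamma$ lies in the smooth locus of $C$.

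Let $S_0$ be the closure of $C$ in $P\times Y$, and let $S$ be the minimal resolution of its normalisation. Then $(\psi,f)$ lifts to a morphism $\iota\colon X\to S$, birational onto its image $\overline X$. The surface $S$ is geometrically connected because $X$ is. Pulling $\cH$ back to $S\times A$ gives the required surface family.

For the inequality we work over $\overline K$. Let $L$ be the pullback of $\cL_0$ to $S$, let $F$ be a general fibre of $S\to Y$ (possibly disconnected), and let $\omega$ be the relative canonical divisor. Then $L$ is nef, $L\cdot F=t$, $L\cdot\overline X=d$ and $F\cdot\overline X=n$. The curve $F$ has at most $t$ components. Together with Lemma~\ref{lem:bounds}(2) this gives
$$-2\leq\kappa\leq t-1,\qquad\text{where }\kappa:=(\omega\cdot F)/t.$$
Put $N:=\omega+3L$.

\emph{Claim 1: $N$ is nef.}
An irreducible curve $E$ in a fibre with $\omega\cdot E<0$ is a smooth rational curve with $E^2\in\{-1,0\}$. Such a curve is not contracted in $S_0$, so $L\cdot E\geq1$ and $N\cdot E>0$. Thus $N$ is non-negative on all curves in fibres, and it is positive on the components of $F$. Let $S'\to S$ be the double cover branched along a smooth member of the base point free system $|6L|$, with square root $3L$. The relative canonical divisor of $S'\to Y$ is the pullback of $N$. So in the Stein factorisation $S'\to Y'\to Y$, the first map is a relatively minimal fibration of genus at least $2$. Its relative canonical divisor is nef by Theorem~\ref{thm:arakelov}. Adding the pullback of the ramification divisor of $Y'\to Y$ proves the claim.

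\emph{Claim 2: $N\cdot L\leq18tL^2$.}
Three general elements of $V_{3,0}$ define a morphism $\rho\colon S\to\PP^2\times Y$. It is birational onto its image $S''$, because a general plane projection of a reduced curve is birational. The numerical class of $S''$ is $3t$ times a line plus $9L^2$ times a fibre. By adjunction, the relative dualising sheaf of $S''\to Y$ pulls back to the class $(3t-3)\cdot3L+9L^2F$. This class is the sum of $\omega$, an effective divisor coming from the conductor, and a $\rho$-exceptional divisor. Since $L$ is nef and is trivial on $\rho$-exceptional curves, we get $\omega\cdot L\leq(18t-9)L^2$. This proves the claim.

Now put $u:=2n/t+\kappa+3$. Then $u\geq36t$ and $(2\overline X+N-uL)\cdot F=0$. By the Hodge index theorem, $(2\overline X+N-uL)^2\leq0$. With the two claims this gives
$$4\overline X\cdot(\overline X+N)\leq(2\overline X+N)^2\leq4ud+u(2N\cdot L-uL^2)\leq4ud.$$
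By adjunction,
\[2r(f)\leq\overline X\cdot(\overline X+\omega)\leq(u-3)d\leq(2n/t+t-1)d.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:curve}
If $n\geq72s^2$ and \eqref{eq:general} holds, then $\Gamma$ lies on a $G$-stable curve of degree $t<s$, and there is a surface family of degree $t$ with $\iota^*\Sigma_a=D_a$ for all $a\in U$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:ramification} excludes the first alternative of Lemma~\ref{lem:halphen}. So $\Gamma$ lies on a curve of degree $t<2s$ defined over $K(Y)$. Since $\Gamma$ is a single $G$-orbit, we can take this curve to be integral over $K(Y)$. We have $n\geq18t^2$, so Lemma~\ref{lem:hodge} applies. If $t\geq s$, then $st\leq2n$ gives
$$\frac nt+\frac{t-1}2\leq\frac ns+\frac{s-1}2,$$
and Lemma~\ref{lem:hodge} contradicts \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Consider the closed points of degree $d$ that are neither $\PP^1$-parameterised nor $f$-contractible. Each is determined by its class, which lies in one of the finitely many cosets of Theorem~\ref{thm:faltings}. The cosets with $A_i=0$ account for finitely many points. For every other coset that contains such a point $x$, apply Proposition~\ref{prop:curve} to $x$ and $A_i$. Any other such point in the coset is $D_a$ for some $a\in U(K)$, so it is cut out by the resulting family.
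\end{proof}

\section{Proof of optimality}\label{sec:sharp}

We use that, up to isomorphism of the target, a curve has only finitely many non-constant morphisms of bounded degree to curves of positive genus \cite{Kan}.

\begin{proposition}\label{prop:sharp}
Let $s\geq1$ and $n\geq\binom s2+2$. Let $Y$ be a nice curve with a morphism of degree $m$ to $\PP^1$, and put $d=ms$. After a finite extension of $K$, which is not needed if $s=1$, there is a morphism $f\colon X\to Y$ of degree $n$ with
$$r(f)=\Big(\frac ns+\frac{s-1}2\Big)d$$
and an infinite set of closed points of degree $d$ on $X$ with the following properties.
\begin{enumerate}
\item None of them is $\PP^1$-parameterised or $f$-contractible.
\item If $s\geq2$, none of them is a fibre of a degree $d$ morphism to an elliptic curve.
\item If $n\geq9s^2$, a surface family of degree less than $s$ cuts out only finitely many of them.
\end{enumerate}
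\end{proposition}

\begin{proof}
Let $E$ be an elliptic curve of positive rank. If $s=1$, put $W=\widetilde W=E$ and $w_a=a$ for $a\in E$.

If $s\geq2$, we use the curves of \cite{DF}. Apply \S\ref{sec:P} to $A=E$ and $P=\Sym^2E$. On this surface $\cL_0$ has self-intersection $1$, has intersection $-1$ with the canonical class, and $h^0(\cL_a)=1$. Let $W$ be a general member of $|\cL_0^{\otimes s}|$, let $w_a$ be the divisor of $\sigma_a$ on $W$, and let $\widetilde W\subset E\times E$ be the preimage of $W$, mapped to $E$ by the first projection.

In both cases $\genus(W)=\binom s2+1$ and $\deg w_a=s$. Also $h^0(w_a)=1$, by Kodaira vanishing if $s\geq2$.

Choose base point free line bundles $M_Y$ of degree $m$ on $Y$ and $M_W$ of degree $n$ on $W$. The latter exists, after extending $K$ if $s\geq 2$, because $n>\genus(W)$. Let $X\subset Y\times W$ be a general member of $|M_Y\boxtimes M_W|$, with projections $f$ and $\pi$. Adjunction gives $2r(f)=2mn+ms(s-1)$, as required. Put $x_a:=\pi^*(w_a)$. Since $n>s$, the K\"unneth formula gives $h^0(x_a)=h^0(w_a)=1$.

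The divisor $x_a$ is isomorphic to the fibre over $a$ of $\widetilde X:=X\times_W\widetilde W\to E$. By Bertini's theorem $\widetilde X$ is a smooth ample divisor on $Y\times\widetilde W$, and for $s\geq2$ so is $\widetilde W$ on $E\times E$. By the Lefschetz theorem, $\widetilde X\to E$ is surjective on geometric fundamental groups. It therefore has no nontrivial \'etale subcover, and the inertia groups generate a transitive subgroup of its monodromy group. If a subgroup occurs as a decomposition group for infinitely many $a\in E(K)$, then the corresponding cover of $E$ has genus $1$ by Faltings' theorem. That cover is \'etale, so the subgroup contains all inertia groups and is transitive. Hence $x_a$ is a closed point for all but finitely many $a\in E(K)$. We show that (1)--(3) hold after discarding finitely many more.

(1) There are finitely many decompositions of $f$, and being a pullback along a given $f_1$ is a closed condition on $a$. If it held for all $a$, then two points $p,p'$ in a general fibre of $f_1$ would lie on the same divisors $x_a$. This gives $\pi(p)=\pi(p')$. Since also $f(p)=f(p')$, we get $\deg f_1=1$.

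(2) In the same way, it suffices to see that the $x_a$ are not all fibres of one morphism. This holds because a general point of $X$ lies on two distinct divisors $x_a$.

(3) Suppose that a family $(S,\iota,A,\Sigma)$ of degree $t<s$ cuts out infinitely many $x_a$. Then all classes $[x_a]$ lie in the corresponding translate of $A$, which gives a morphism $E\to A$. Pull $\Sigma$ back to $S\times E$. As $h^0(x_a)=1$, its further pullback to $X\times E$ is $\widetilde X+X\times B$ for an effective divisor $B$ on $E$. On a general fibre $F$ of $S\to Y$ we obtain a morphism $F\to\Sym^{2+\deg B}E$. The $c$ components of $F$ are numerically equivalent, so $c\leq t$, and each maps to a point or to a curve of degree at most $t/c$. The image contains the $n$ points $B+\pi(p)$, where $p$ runs through a fibre of $f$. These also lie on the irreducible curve $B+W$ of degree $s>t$. Applying $\nu_{3,0}$ and B\'ezout's inequality gives $n\leq9st<9s^2$, a contradiction.
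\end{proof}

The case $s=1$ shows that Theorem~\ref{thm:main} is optimal. The case $s=2$ with $Y=\PP^1$ shows that Theorem~\ref{thm:lines} fails when $r(f)=(n+1)d/2$, for all $n\geq3$ and all even $d$. Here we use that for $Y=\PP^1$ the section in (c) moves in a pencil, so that points of type (c) are $\PP^1$-parameterised. The general case shows that \eqref{eq:general} is optimal.

Finally, take $s=1$, $Y=E$ and $(m,n)=(d_1,d_2)$ with $d_1,d_2\geq2$. Then $X\subset E\times E$ has genus $d_1d_2+1$, and almost all rational fibres of the two projections are parameterised points of degrees $d_1$ and $d_2$ with $h^0=1$. Such a point can only be a pullback from a curve of positive genus, so only finitely many morphisms $\varphi$ of degree greater than $1$ have to be considered. For each $\varphi$, one of the two projections does not factor through it, and only finitely many fibres of that projection are pullbacks along $\varphi$. So Corollary~\ref{cor:cs} fails for $\genus(X)=d_1d_2+1$, and the last assertion of Corollary~\ref{cor:single} fails for $\genus(X)=d^2+1$.

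\end{document}
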